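\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\cc}{{\mathbb C}}
\newcommand{\pp}{{\mathbb P}}
\newcommand{\zz}{{\mathbb Z}}
\newcommand{\Oo}{{\mathcal O}}
\newcommand{\Vv}{{\mathcal V}}
\newcommand{\Qq}{{\mathcal Q}}
\newcommand{\Mb}{\overline{M}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\title[Bundles on every smooth quintic]{Stable bundles of rank two on an arbitrary smooth quintic surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the irreducible components of the moduli spaces of stable rank two bundles with determinant $\Oo_X(e)$ on every smooth quintic surface $X\subset\pp^3$, for all $e$ and all $c_2$. Each nonempty moduli space is irreducible, with one exception: for trivial determinant and $c_2=5$, each line contained in $X$ contributes an extra component. The case of odd degree on a very general quintic is due to Mestrano and Simpson.
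\end{abstract}

\maketitle

Let $X\subset\pp^3$ be a smooth complex quintic surface. Write $M_X(2,e,c_2)$ for the moduli space of rank two bundles with determinant $\Oo_X(e)$ and second Chern class $c_2$ which are slope stable for the hyperplane class. After a twist, $e$ is $0$ or $1$. A bundle is {\em seminatural} if each of its twists has at most one nonzero cohomology group.

The case where $e=1$ and $X$ is very general has been settled in several steps. Nijsse \cite{Nijsse} proved irreducibility for $c_2\geq16$ by the method of O'Grady \cite{OGrady}. Mestrano and Simpson treated $c_2\leq9$ in \cite{MS1}. In \cite{MS2} they proved that the seminatural locus $M^{sn}_X(2,1,10)$ is irreducible, and conjectured the same for $M_X(2,1,10)$. They proved that conjecture, and the remaining cases, in \cite{MS3}.

These proofs depend on $\Pic(X)=\zz$. Nijsse asked what happens on other quintics, and pointed out that his arguments give generic smoothness there for $c_2\geq13$, but not irreducibility. Our first result removes the hypothesis altogether.

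\begin{theorem}
\label{odd}
Let $X$ be any smooth quintic. The space $M_X(2,1,c_2)$ is empty for $c_2\leq3$, and nonempty and irreducible for $c_2\geq4$. Its dimension is $2,3,7,9,13$ for $c_2=4,\ldots,8$, and $4c_2-20$ for $c_2\geq9$. For $c_2\geq10$ it is generically smooth, and $M_X^{sn}(2,1,c_2)$ is a dense open subset.
\end{theorem}

In even degree, irreducibility is known for $c_2\gg0$ \cite{OGrady}, and Chiantini and Faenzi \cite{CF} have classified the arithmetically Cohen--Macaulay bundles on a general quintic. The full answer appears to be new even for very general $X$.

\begin{theorem}
\label{even}
Let $X$ be any smooth quintic. The space $M_X(2,0,c_2)$ is empty for $c_2\leq4$. For $c_2\geq6$ it is nonempty, irreducible and generically smooth, of dimension $4c_2-15$. The space $M_X(2,0,5)$ has one irreducible component of dimension $5$, one of dimension $6$ for each line in $X$, and no others.
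\end{theorem}

The degree cannot be raised: $M(2,1,11)$ is reducible on a very general sextic \cite{MS3}. See \cite{CHK} for disconnected moduli spaces on surfaces of Picard rank one.

{\em Remark on the methods and their sources:}
We pass from a general quintic to an arbitrary one by comparing volumes of the determinant line bundle (Section \ref{specialization}). For this, the theorem of Mestrano and Simpson is an input when $e=1$ and $c_2=8$ or $c_2\geq10$. In even degree the general case has to be proved first. The analysis of obstructions by spectral covers follows \cite{MS1,MS3}, and our count of extensions generalizes \cite[Proposition 1.1]{Nijsse}. Section \ref{general} uses Pfaffian resolutions as in \cite{Beauville}, O'Grady's deformation to the boundary, and a Galois argument credited to Hirschowitz in \cite{MS2}. The linear condition in Section \ref{arbitrary} is an algebraic form of Taubes' gluing obstruction \cite{Taubes}.

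\section{Notations}
\label{notations}

Except in Section \ref{general}, $X$ is an arbitrary smooth quintic. Degrees are taken with respect to the hyperplane class $H=K_X$. The group $\Pic(X)$ is free of finite rank, and $H^1(\Oo_X(m))=0$ for all $m$. We denote by $S_m$ the forms of degree $m$ on $\pp^3$, and by $U$ the space of smooth quintics. Lines in $X$ have self-intersection $-3$ and smooth conics have self-intersection $-4$, so there are finitely many of each.

We abbreviate $M(e,c)=M_X(2,e,c)$, and write $\Mb(e,c)$ for the Gieseker moduli space. Put $\Delta=4c_2-c_1^2$. For $E\in M(e,c)$,
$$
\chi(E(m))=5m(m+e-1)+10-c,\qquad H^i(E(m))^*\cong H^{2-i}(E(1-e-m)).
$$
A sheaf is {\em unobstructed} if the space $\Hom_0(E,E(1))$ of trace-free maps vanishes. The following facts are standard.

\begin{enumerate}
\item[(F1)] At a stable sheaf, $\Mb(e,c)$ has dimension at least $\Delta-15$, and it is a local complete intersection if equality holds. Its tangent space has dimension $\Delta-15+\dim\Hom_0(E,E(1))$. At an unobstructed stable sheaf the relative moduli space is smooth over $U$. See \cite[\S4.5]{HL}.
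\item[(F2)] Subschemes of $X$ of length $n$ supported at $k$ given points depend on at most $n-k$ parameters. Hence those supported on a given curve depend on at most $n$. The Hilbert scheme of $n$ points of an integral curve in $X$ is irreducible. See \cite{BGS}.
\item[(F3)] The quotients of length $n$ of a rank two bundle form an irreducible scheme of dimension $3n$ \cite{EL}.
\item[(F4)] In a flat family of torsion-free sheaves of rank two, each component of the non-locally free locus has codimension at most one \cite{OGrady}, \cite[\S9.2]{HL}.
\item[(F5)] The points of a general hyperplane section of an integral nondegenerate projective curve are in general linear position. Their monodromy group is the full symmetric group \cite[III.1]{ACGH}.
\end{enumerate}

If a rank two bundle $V$ of determinant $\Oo_X(m)$ has a section with finite zero scheme $P$, there are exact sequences
\begin{gather}
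0\to\Oo_X\to V\to J_P(m)\to0,\label{serre}\\
0\to V(1-m)\to\ad V(1)\to J_P^2(m+1)\to0.\label{square}
\end{gather}
The class of \eqref{serre} lies in $H^1(J_P(m+1))^*$. This space has dimension $h^1(V(1))+1$ when $H^2(V(1))=0$. The scheme $P$ satisfies the Cayley--Bacharach condition $CB(m+1)$: a section of $\Oo_X(m+1)$ vanishing on a subscheme of colength one vanishes on $P$. If a scheme satisfies this condition for a line bundle $L$, its residual with respect to a divisor $D$ satisfies it for $L(-D)$.

Let $V'$ be the kernel of a surjection from a rank two bundle $V$ to a rank one torsion-free sheaf $R$ on an integral curve $C$. It is a bundle, with $c_1(V')=c_1(V)-C$ and $c_2(V')=c_2(V)-c_1(V)\cdot C+\deg R$. Equivalently,
\begin{equation}
\label{elementary}
\Delta(V')=\Delta(V)+2\delta-C^2,\qquad\delta=2\deg R-c_1(V)\cdot C.
\end{equation}
If $C\cong\pp^1$, such quotients of $V$ depend on at most $\max(0,\delta+1)$ parameters.

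\begin{lemma}
\label{sections}
Every plane section of $X$ is reduced. A quadric section is reduced unless the quadric is a double plane, or a pair of planes meeting in a line of $X$. The non-integral members of $|H|$ and of $|2H|$ have codimension at least two.
\end{lemma}
\begin{proof}
Suppose a form $g$ of degree $m\leq2$ vanishes doubly on $X=\{f=0\}$ along an integral curve $C$. Then $dg=u\,df$ along $C$, with $u\in H^0(\Oo_C(m-5))=0$. So $\{g=0\}$ is singular along $C$, which gives the first two assertions.

A non-integral plane section contains a line or a conic, so moves in at most one parameter. The singular members of $|2H|$ form an irreducible proper subvariety containing all non-integral members. By Bertini's theorem, the general member singular at a given point is integral.
\end{proof}

\begin{lemma}
\label{singularcurve}
Consider an irreducible family of local complete intersection subschemes $P\subset X$ of length $n$. Suppose the general $P$ has $k$ points of support, and some $g\in H^0(J_P^2(m))$ defines a reduced curve. Then the family has dimension at most $n-k+h^0(J_P(m))-1$.
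\end{lemma}
\begin{proof}
Given $g$, the support of $P$ lies in a finite set, so $P$ has at most $n-k$ parameters. Locally write $J_P=(u,v)$ and $g=\alpha u^2+\beta uv+\gamma v^2$. Differentiating along the family of pairs $(P,g)$ shows that $g$ moves only in directions belonging to $H^0(J_P(m))$.
\end{proof}

\begin{lemma}
\label{addpoint}
Suppose $M(e,c-1)$ has dimension $\Delta(E)-15$ at $E$, and $h^0(\ad E(1))\leq1$. Let $E_0$ be the kernel of a general surjection $E\to\cc_x$. Then $E_0$ is unobstructed, and the general point of the unique component of $\Mb(e,c)$ through $E_0$ is a stable bundle. That bundle is seminatural if $E$ is.
\end{lemma}
\begin{proof}
A nonzero trace-free map $E\to E(1)$ does not preserve a general line in a general fiber, so $E_0$ is unobstructed. The nearby sheaves which are not locally free have colength one in their double duals. They depend on $\Delta(E)-12$ parameters, whereas the component has dimension $\Delta(E)-11$.

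Let $E$ be seminatural and $m\geq1-e$. Then $H^2(E(m))=0$, and $H^0(E(m))\to\cc_x$ is onto whenever its source is nonzero. So $E_0(m)$ has at most one nonzero cohomology group. Semicontinuity and duality finish the proof.
\end{proof}

\section{Restriction to a general plane section}
\label{planesection}

In this section $Y$ is a general plane section, a smooth plane quintic of genus $6$. Its pencils of least degree are the $|H-p|$ with $p\in Y$. Hence line bundles on $Y$ satisfy the following bounds.
\begin{equation}
\label{clifford}
\begin{array}{c|cccccc}
\deg&\leq3&4&5,6,7&8&9&10\\ \hline
h^0\leq&1&2&3&4&5&6
\end{array}
\end{equation}

\begin{lemma}
\label{linebundles}
Let $L$ be a line bundle on $X$. If $\deg L\leq4$ then $h^0(L)\leq1$, unless $L=H-\ell$ for a line $\ell$. If $\deg L=1$ then $L^2\leq-3$, and if $\deg L=2$ then $L^2\leq-4$.
\end{lemma}
\begin{proof}
For $\deg L\leq4$ the space $H^0(L)$ injects into $H^0(L_Y)$. The bounds on $L^2$ now follow from
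$$
5+\tfrac12(L^2-\deg L)=\chi(L)\leq h^0(L)+h^0(H-L).
$$
A pencil of degree $4$ has no fixed part, so $L^2\geq0$. The same inequality then shows that $H-L$ is effective.
\end{proof}

\begin{lemma}
\label{GM}
If $E$ is stable and $A\subset E_Y$ is a line subbundle, then $2\deg A-\deg E_Y\leq1$.
\end{lemma}
\begin{proof}
We may assume that $A$ destabilizes $E_Y$. As in the Grauert--M\"ulich theorem \cite[\S3.1]{HL}, stability of $E$ gives a nonzero map $\Omega_{\pp^2}(1)|_Y\to\mathcal Hom(A,E_Y/A)$. Thus $A^2\otimes\det E_Y^{-1}$ embeds in $T_{\pp^2}(-1)|_Y$. The latter is globally generated of degree $5$ and has no trivial quotient. Its quotient line bundles therefore have degree at least $4$.
\end{proof}

\begin{lemma}
\label{socle}
If a bundle $V$ on $X$ has $H^0(V)=0$, then $V_Y$ is neither trivial nor of the form $\Oo_Y(p)$.
\end{lemma}
\begin{proof}
We use the Socle Lemma of Huneke and Ulrich \cite{HU}. Let $N$ be a finitely generated graded module over a polynomial ring in characteristic zero, and let $h$ be a general linear form. If $h:N_j\to N_{j+1}$ is not injective, then $N/hN$ has a nonzero socle element of degree at most $j$.

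Apply this to $N=\bigoplus H^1(V(m))$. If $H^0(V_Y)\neq0$, we obtain a socle element of degree at most $-1$ in $\bigoplus H^1(V_Y(m))$. By duality, $\bigoplus H^0(V_Y^*(m))$ has a minimal generator of degree at least $3$. This is false in both of the stated cases.
\end{proof}

For $E\in M(0,c)$ we use throughout the notation
$$
a=h^0(E(1)),\qquad b=h^1(E(1))=h^1(E),\qquad t=h^1(E(2))=h^1(E(-1)).
$$
Thus $a-b=10-c$. Call $E$ {\em special} if some nonzero class in $H^1(E(-1))$ is killed by every linear form.

\begin{lemma}
\label{abt}
For $E\in M(0,c)$ we have $h^0(E_Y)\leq1$ and $t\leq b+1$. If $E$ is not special then $a\leq5$; if moreover $b=0$, then $t=0$ and $a\leq4$. In particular $E$ is special whenever $c\leq5$.
\end{lemma}
\begin{proof}
By the previous two lemmas, $E_Y$ is semistable of degree zero and not trivial. Hence $h^0(E_Y)\leq1$. Since $H^0(E_Y)$ is the kernel of $H^1(E(-1))\to H^1(E)$, we get $t\leq b+1$. Note also that $a\leq h^0(E_Y(1))$.

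Suppose $H^0(E_Y)=0$. The ten sections of $E_Y(2)$ do not lie in a line subbundle, by semistability and \eqref{clifford}. So for general $p$ we have $h^0(E_Y(2H-p))=8$ and $H^0(E_Y(p))=0$. The exact sequence
$$
0\to E_Y(p)\to E_Y(1)^2\to E_Y(2H-p)\to0
$$
then gives $a\leq4$.

Suppose $E_Y$ has a section $\sigma$. It is then an extension of $\Oo_Y$ by $\Oo_Y$, so $h^0(E_Y(1))\leq6$. If $a=6$, the product of $\sigma$ with any linear form lifts to $X$, and the coboundary of $\sigma$ makes $E$ special. Finally, if $b=0$ and $E$ is not special, then $t=0$ by definition, so $H^0(E_Y)=0$.
\end{proof}

\section{Null correlation bundles and lines}
\label{null}

Write $\Omega$ and $T$ for the cotangent and tangent bundles of $\pp^3$. An element $\omega\in\bigwedge^2S_1=H^0(\Omega(2)|_X)$ gives a map $\Oo(-1)\to\Omega(1)$. When $\omega$ is nondegenerate, the cokernel is a null correlation bundle; denote its restriction to $X$ by $N_\omega$. It has $c_1=0$, $c_2=5$ and no sections.

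For a line $\ell\subset X$, let $G_\ell$ be the kernel of the evaluation map $\Oo_X^2\to\Oo_\ell(1)$. It is stable, with $c_1=-\ell$ and $c_2=1$. Its restriction to $\ell$ is an extension of $\Oo_\ell(-1)$ by $\Oo_\ell(4)$. Hence
\begin{equation}
\label{splitting}
G_\ell(\ell)/G_\ell\cong\Oo_\ell(1)\oplus\Oo_\ell(-4),
\end{equation}
where the first summand is $\Oo_X^2/G_\ell$.

\begin{proposition}
\label{special}
The special bundles in $M(0,c)$ are the following:
\begin{enumerate}
\item[(a)] for $c=5$, the bundles $N_\omega$;
\item[(b)] for $c\geq5$, the inverse images in $G_\ell(\ell)$ of the line subbundles of degree $1-c$ of \eqref{splitting}.
\end{enumerate}
For each line $\ell\subset X$, the family {\rm(b)} is irreducible of dimension $2c-4$. Theorem \ref{even} holds for $c\leq5$, and the general $N_\omega$ is unobstructed.
\end{proposition}
\begin{proof}
We begin with an observation. An invertible subsheaf $A\subset T(-1)|_X$ is not tangent to a general plane, so $A_Y$ maps nontrivially to the normal quotient $\Oo_Y$. Thus $\deg A\leq0$, with equality only if $A_Y$ is trivial. As $N_\omega\subset T(-1)|_X$ has no sections, Lemma \ref{socle} shows that it is stable.

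For $E\in M(0,c)$, the Euler sequence identifies $\Hom(\Omega(1)|_X,E)$ with the classes in $H^1(E(-1))$ killed by $S_1$. These come from $H^0(E_Y)$. So $E$ is special exactly when there is a nonzero map $u:\Omega(1)|_X\to E$, and $u$ is then unique up to a scalar.

If $u$ had rank one, the dual of its image would contradict the observation. So $\bigwedge^2u$ is a nonzero section $\omega$ of $\Omega(2)|_X$, which generically spans $\ker u$. If $\omega$ is nondegenerate, then $E=N_\omega$.

Otherwise $\omega=x\wedge y$ vanishes along a line $\ell$. The projection $\Omega(1)\to(S_1/\langle x,y\rangle)\otimes\Oo$ kills $\omega$ and has cokernel $\Oo_\ell(1)$. The image of $u$ is therefore the kernel of $\Oo_X^2\to\Oo_{\ell\cap X}(1)$. If $\ell\not\subset X$, then $E$ is trivial, which is absurd. Hence $\ell\subset X$ and $G_\ell\subset E$. Comparing determinants gives $E\subset G_\ell(\ell)$, and $E/G_\ell$ is a line subbundle of \eqref{splitting} of degree $1-c$. It is not the first summand, so $c\geq5$.

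Conversely, let $E$ be as in (b), and let $A\subset E$ be invertible with $\deg A\geq0$. By Lemma \ref{linebundles}, the inclusion $A(-\ell)\subset G_\ell\subset\Oo_X^2$ is a constant vector times a section of $\ell-A$. That section must vanish on $\ell$. So $A$ is a constant line in $\Oo_X^2$, which is impossible because $E\cap\Oo_X^2=G_\ell$. Thus $E$ is stable.

The subbundles in (b) form an irreducible family of dimension $(c+1)+(c-4)-1=2c-4$. Distinct subbundles give distinct $E$, since $E/G_\ell$ is the unique negative quotient of $E|_\ell$ and $G_\ell$ is simple.

By Lemma \ref{abt}, $M(0,c)$ is now empty for $c\leq4$, and $E\mapsto[\omega]$ is a morphism $M(0,5)_{\rm red}\to\pp^5$. Its fiber is a point over each nondegenerate form, is irreducible of dimension $6$ over each line of $X$, and is empty elsewhere. This gives the asserted components.

Finally, for general $\omega$, a general section of $N_\omega(1)$ vanishes on the ten points $P$ where two skew lines cross $X$ transversally. A cubic in $H^0(J_P^2(3))$ contains both lines. It is therefore singular in $\pp^3$ at the points of $P$, hence along both lines. It then contains every line joining them, so it is zero. By \eqref{square}, $N_\omega$ is unobstructed.
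\end{proof}

\section{The obstructed locus}
\label{obstructed}

We need one elementary fact about odd degree.

\begin{lemma}
\label{three}
If $E\in M(1,c)$, any two independent sections of $E$ are generically independent, and $h^0(E)\leq3$.
\end{lemma}
\begin{proof}
The first assertion follows from stability and Lemma \ref{linebundles}. Four sections would give a map $\bigwedge^2\cc^4\to S_1$, whose kernel would contain a nonzero decomposable vector.
\end{proof}

\subsection{Subsheaves of large degree}

\begin{lemma}
\label{extensions}
Let $A$ be a line bundle such that $N=eH-2A$ has degree between $1$ and $5$. The bundles in $M(e,c)$ containing $A$ as a saturated subsheaf form a family of dimension at most
$$
\begin{array}{ll}
\max(3c-10,\,2c-3)&\text{if }e=0,\\
\max(3c-14,\,2c-5)&\text{if }e=1,\ \deg A>0,\\
\max(3c-13,\,2c-2)&\text{if }e=1,\ \deg A=0,\ A\neq\Oo_X,\\
\max(3c-11,\,2c-1)&\text{if }e=1,\ A=\Oo_X.
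\end{array}
$$
\end{lemma}
\begin{proof}
The quotient is $J_P(A+N)$, where $P$ has length $n=(\Delta+N^2)/4$. Put $j=h^0(J_P(H+N))$. The space of extensions has dimension $j+n-\chi(H+N)$. The schemes $P$ with a given $j>0$ depend on at most $n+h^0(H+N)-j$ parameters, as one sees from (F2) by counting pairs consisting of $P$ and a curve through it. By Riemann--Roch, our family has dimension at most
$$
\kappa+\max\bigl(n,h^0(H+N)\bigr),\qquad\kappa=\tfrac12(\Delta-\deg N)-6.
$$
For $A=\Oo_X$ we have $n=c$ and $h^0(2H)=10$. For $A\neq\Oo_X$ we claim:
$$
\begin{array}{c|ccccc}
(e,\deg A)&(0,-1)&(0,-2)&(1,2)&(1,1)&(1,0)\\ \hline
\kappa&2c-7&2c-8&2c-9&2c-10&2c-11\\
n\leq&c-3&c-4&c-6&c-4&c-2\\
h^0(H+N)\leq&4&5&4&5&9
\end{array}
$$
The bounds on $n$ come from Lemma \ref{linebundles}. In the last column, $A^2$ is even, and negative by the Hodge index theorem.

For the last row, use $h^0(H+N)\leq h^0(N)+h^0((H+N)_Y)$ and $h^0(N)\leq h^0(N_Y)$ with $Y$ general. Then \eqref{clifford} suffices, except in the second column. There $L=H-N$ has degree $1$ and $L^2=4A^2-3\neq-3$, so $L$ is not effective. Hence $h^0(N)\leq1$ by Lemma \ref{linebundles}. By Lemma \ref{socle} we have $H^0(L_Y)=0$, so $h^0((H+N)_Y)=4$.
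\end{proof}

\subsection{Spectral covers}

Let $V(c)\subset M(1,c)$ be the set of bundles having a section with finite zero scheme.

\begin{proposition}
\label{obstruction}
For $c\geq7$, the obstructed locus of $M(0,c)$ has dimension at most $4c-17$. For $c\geq10$, the obstructed locus of $M(1,c)$ lies in the union of $V(c)$ and a set of dimension at most $4c-22$.
\end{proposition}
\begin{proof}
Let $\phi:E\to E(1)$ be nonzero and trace-free. Then $\phi^2=q\cdot{\rm id}$ with $q\in S_2$. Lemma \ref{sections} leaves three cases.

{\em The form $q$ is a square $h^2$, possibly zero.} Then $\phi-h$ has rank one. Let $A$ be its kernel and $A'(1)$ the saturation of its image. We have $\deg A+\deg A'\geq\deg E-5$, so Lemma \ref{extensions} applies to $A$ or to $A'$. Its bounds suffice, since $\Pic(X)$ is countable.

{\em The divisor of $q$ is reduced.} Then $E$ is the direct image of a rank one reflexive sheaf on the normal double cover $w^2=q$. A resolution of this cover has no holomorphic $1$-forms. Indeed, an invariant form descends to $X$, and $w$ times an anti-invariant form descends to a section of $\Omega_X^1(1)$. Both vanish, because $H^0(\Omega^1_X(1))=0$ by the Euler and conormal sequences. So the class group of the cover is countable, and this case contributes dimension at most $\dim|2H|=9$.

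{\em The quadric is a pair of planes through a line $\ell\subset X$.} Such quadrics depend on two parameters. The divisor of $q$ is $2\ell$ plus a reduced curve, so the normalized cover is the spectrum of $\Oo_X\oplus\Oo_X(\ell-H)$. Its class group is countable by the same argument. The reflexive hull $E'$ of $E+\phi(E(\ell-H))$ is a module over this algebra, so $E'$ depends on at most two parameters.

We have $E\subset E'\subset E(\ell)$, and we may assume both inclusions are strict. Then $E'/E$ is a line bundle on $\ell$, so \eqref{elementary} applies. Invertible subsheaves of $E'$ have degree at most $3$. Hence two independent sections of $E'$ are generically independent. Put $c'=c_2(E')$.

Suppose $e=1$. As $h^0(H+\ell)=4$, the proof of Lemma \ref{three} gives $h^0(E')\leq3$. Also $h^2(E')=h^0(E'(-\ell))\leq3$. Since $\chi(E')=9-c'$, we get $c'\geq3$. Thus $\delta=2c-2c'-2\leq2c-8$, and $E$ depends on at most $2c-5$ parameters.

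Suppose $e=0$. Now $\delta=2c-2c'-3$, so for $c'\geq2$ there are at most $2c-4$ parameters. Special bundles also have at most $2c-4$. If $E$ is not special and $c'\leq1$, then $\chi(E')=8-c'\geq7$ and $h^2(E')\leq h^0(E(1))\leq5$. So $E'$ has two sections, whose wedge vanishes exactly on $\ell$. They exhibit $E'^*$ as the kernel of a surjection $\Oo_X^2\to\Oo_\ell(c')$. If $c'=0$, then $\Oo_X\subset E'(-\ell)\subset E$, which is impossible. So $E'^*=G_\ell$, and $E$ depends on at most $\delta+1=2c-4$ parameters.
\end{proof}

\section{Specialization of the surface}
\label{specialization}

Fix $e$ and $c$, and write $M=M(e,c)$ and $\Mb=\Mb(e,c)$. We use the following theorem of Li \cite{Li}; see also \cite[\S8.2]{HL}. A suitable power $\lambda$ of the Donaldson determinant line bundle defines a morphism $\pi$ from $\Mb$ to a projective space. The point $\pi(E)$ determines, and is determined by, two data: the double dual of the graded sheaf of a slope Jordan--H\"older filtration of $E$, and the cycle of singularities of that graded sheaf. In particular $\pi$ is injective on $M$.

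The sheaves with double dual in $M(e,c')$ thus have an image of dimension at most
\begin{equation}
\label{stratum}
\dim M(e,c')+2(c-c').
\end{equation}
Being a determinant of cohomology, $\lambda$ extends to the relative moduli space when $X$ is deformed. Call a point of $M$ {\em regular} if the relative moduli space is smooth over $U$ there.

\begin{proposition}
\label{specialize}
Suppose that on a very general quintic $M(e,c)$ is irreducible of dimension $d$, and that on $X$ the regular points are dense in $M$.
\begin{enumerate}
\item[(a)] Let $Z$ be a component of $M$, with closure $\overline Z\subset\Mb$ and set of regular points $Z^\circ$. If $\dim\pi(\overline Z\setminus Z^\circ)\leq d-2$, then $M=Z$.
\item[(b)] If $\dim\pi(\Mb\setminus M)<d$, then $M$ is nonempty.
\end{enumerate}
\end{proposition}
\begin{proof}
Choose a map ${\rm Spec}\,\cc[[\tau]]\to U$ sending the closed point to $X$ and the generic point to the generic point. In the relative Gieseker space over $\cc[[\tau]]$, let $\mathcal W$ be the reduced closure of the moduli space of stable bundles on the generic fiber. It is integral, flat and projective, with fibers $\mathcal W_\eta$ and $\mathcal W_0$ of dimension $d$. Near a regular point it coincides with the relative moduli space.

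The closure of each component $Z'$ of $M$ is therefore a component of $\mathcal W_0$. Since $\lambda$ is nef on $\mathcal W_0$,
\begin{equation}
\label{degree}
\lambda^d\cdot\mathcal W_\eta=\lambda^d\cdot\mathcal W_0\geq\sum_{Z'}\lambda^d\cdot\overline{Z'}.
\end{equation}
The left side and all terms of the sum are positive. In particular $\pi(\mathcal W_0)$ has dimension $d$, which proves (b).

For (a), note that $Z^\circ$ is open in $\mathcal W_0$ and that $\mathcal W$ is smooth along it. The order of vanishing along $Z^\circ$ defines a norm on $H^0(\mathcal W_\eta,\lambda^k)$. This is a finite dimensional space over the complete field $\cc((\tau))$, so the sections of nonnegative order form a lattice $\Lambda$. Restriction embeds $\Lambda/\tau\Lambda$ in $H^0(Z^\circ,\lambda^k)$. Hence
$$
h^0(\mathcal W_\eta,\lambda^k)\leq h^0(Z^\circ,\lambda^k).
$$

Let $\widehat Z$ be the normalization of $\pi(\overline Z)$. By Zariski's main theorem $Z^\circ$ is an open subset of $\widehat Z$, and by hypothesis its complement has codimension at least two. So the right side equals $h^0(\widehat Z,\Oo(k))$. As $\lambda$ is nef on $\mathcal W_\eta$, asymptotic Riemann--Roch gives $\lambda^d\cdot\mathcal W_\eta\leq\lambda^d\cdot\overline Z$. By \eqref{degree}, there is no component other than $Z$.
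\end{proof}

\section{Bundles of odd degree}
\label{odddegree}

Here we prove Theorem \ref{odd}. For $E\in M(1,c)$ we have $2h^0(E)\geq10-c$. The general bundles for $c\leq9$ turn out to be those found in \cite{MS1}; the point is to exclude other components without any hypothesis on $\Pic(X)$.

\subsection{Bundles with several sections}

For $x\in\pp^3$, let $F_x$ be the dual of the kernel of the map $\Oo_X^3\to\Oo_X(1)$ given by the linear forms vanishing at $x$. It has $c_2=4$ if $x\in X$, and $c_2=5$ otherwise. It is stable: by Lemma \ref{linebundles}, a destabilizing subsheaf of $F_x^*$ would lie in a constant line of $\Oo_X^3$, and no such line is in the kernel.

Conversely, suppose $h^0(E)=3$. By Lemma \ref{three} the wedges of its sections span three independent linear forms. If $x$ is their common zero, then $E\cong F_x$. Hence $M(1,c)$ is empty for $c\leq3$, and there are bijective morphisms $X\to M(1,4)$ and $\pp^3\setminus X\to M(1,5)$. For $c\geq6$ we have $h^0(E)\leq2$, with equality when $c=6$ or $7$.

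\begin{lemma}
\label{planar}
For $6\leq c\leq8$, the bundles in $M(1,c)$ with $h^0(E)=2$ form an irreducible family of dimension $2c-5$.
\end{lemma}
\begin{proof}
The wedge of two sections defines a plane section $Y$. It is reduced, so a general section has a finite zero scheme $P\subset Y$. We study the triples $(Y,P,[\xi])$, where $\xi$ is the extension class. They are cut out in a projective bundle over $|H|\times X^{[c]}$ by $c$ equations expressing $P\subset Y$, and six expressing that $\xi\in H^0(\Oo_P(2))^*$ kills the conics of the plane. So every component has dimension at least $3+2c+(c-1)-c-6=2c-4$.

Let $j$ be the number of independent conics through $P$. Then $[\xi]\in\pp^{c-7+j}$. If $j\geq2$, two of the conics share a line, which contains a subscheme of $P$ of colength at most one. By $CB(2)$ it contains $P$, giving $h^0(E)=3$. So $j\leq1$. By Lemma \ref{sections}, non-integral $Y$ therefore contribute dimension at most $1+c+(c-6)=2c-5$.

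Fix an integral $Y$. The pairs $(P,[\xi])$ with $j=0$, which requires $c\geq7$, form an irreducible family of dimension $2c-7$. If $j=1$, then $P$ is determined by its conic $C$ and by the linked scheme $P'\subset C\cap Y$, of length $10-c$. If $P'$ imposes independent conditions on conics, the pairs $(P',C)$ form an irreducible family of dimension $5$. Otherwise $P'$ is collinear of length four, and there are at most $4$ parameters. So $j=1$ contributes at most $c-1$, which equals $2c-7$ for $c=6$ and is smaller for $c\geq7$.

Singular $Y$ thus contribute at most $2c-5$. Over the smooth $Y$ there is exactly one component of dimension $2c-4$. Its general $P$ is reduced, and $\xi$ is nonzero at each point, so the extension is locally free. It is stable because $P$ lies on no curve of degree at most $2$ in $X$. Forgetting the section lowers the dimension by one.
\end{proof}

This proves Theorem \ref{odd} for $c\leq7$.

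\subsection{Nine or ten points}

Let $\Sigma_c$ be the scheme of pairs $(P,[\xi])$, where $P\in X^{[c]}$ and $\xi$ is a nonzero functional on $H^0(\Oo_P(2))$ killing $S_2$. It parametrizes the nonsplit extensions of $J_P(1)$ by $\Oo_X$. It is defined by ten equations in a $\pp^{c-1}$-bundle over $X^{[c]}$, so all its components have dimension at least $3c-11$.

\begin{lemma}
\label{sigma}
The schemes $\Sigma_9$ and $\Sigma_{10}$ are irreducible, of dimensions $16$ and $19$. Their general points define stable bundles.
\end{lemma}
\begin{proof}
Take a component, and let $j=h^0(J_P(2))$ at its general point. Then $[\xi]$ varies in $\pp^{c-11+j}$. So the pairs $(P,B)$ with $P\subset B\in|2H|$ which arise from this component form a family of dimension at least $2c-1$.

For $c=10$, (F2) forces $B$ to be general and $P$ to be general on $B$. This determines the component.

For $c=9$ we have $j\geq2$. Non-integral $B$ give at most $7+9<17$ parameters. On an integral $B$ the general $P$ has $j=1$, so those with $j\geq2$ have at most $8$ parameters. Hence $B$ is general, and $P$ consists of nine of the twenty points cut on $B$ by a general quadric. By (F5) these $P$ form a single irreducible family.

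In both cases $P$ satisfies $CB(2)$, and stability follows as in the previous lemma.
\end{proof}

Every bundle in $M(1,9)$ has a section. Those with a section vanishing on a curve have at most $13$ parameters by Lemma \ref{extensions}, whereas every component has dimension at least $16$. Hence $M(1,9)$ is irreducible of dimension $16$. Its general member $E$ comes from nine points in general linear position, lying on a pencil of quadrics whose base curve is transverse to $X$. By \eqref{serre} and \eqref{square},
\begin{equation}
\label{nine}
h^0(E)=1,\qquad h^1(E(1))=0,\qquad h^0(\ad E(1))=1.
\end{equation}

\subsection{Eight points}

\begin{lemma}
Outside a subset of dimension at most $11$, every point of $M(1,8)$ is regular, and $M(1,8)$ has dimension $13$ there.
\end{lemma}
\begin{proof}
By Lemmas \ref{extensions} and \ref{planar}, we may assume that $h^0(E)=1$ and that the section has a finite zero scheme $P$. Then $P$ is not planar.

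We claim that $P$ imposes at least six conditions on quadrics. Choose a plane meeting $P$ in a scheme $P_1$ of maximal length, and let $P_2$ be the residual. Then $P_1$ spans the plane, and $P_2$ has length at least two by $CB(2)$. The number of conditions is at least the number which $P_1$ imposes on conics, plus the number which $P_2$ imposes on linear forms. If $P_1$ has length at least four, this is at least $4+2$. If it has length three, then $P_2$ is not planar and we get $3+4$. The claim follows. So $h^0(J_P(2))\leq4$, and $[\xi]$ has at most one parameter.

Next, the $P$ admitting a nonzero $g\in H^0(J_P^2(2))$ have at most ten parameters. If $g$ defines a reduced curve, this is Lemma \ref{singularcurve}. If $g$ defines two planes through a line of $X$, or twice a singular plane section, there are at most $2+8$ parameters. The remaining case, $g=h^2$ with $\{h=0\}$ smooth on $X$, does not occur. Indeed, $J_P$ would not lie in the square of any maximal ideal, so locally $J_P=(y,x^k)$. Then $h^2\in J_P^2$ would give $h\in J_P$.

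We may therefore assume $H^0(J_P^2(2))=0$. By \eqref{square} and (F1), the tangent space at $E$ has dimension $13$. The relative version of $\Sigma_8$ has dimension at least $13+\dim U$, and near our point it maps injectively to the relative moduli space. That space is thus smooth over $U$ at $E$, of relative dimension $13$.
\end{proof}

Components of $M(1,8)$ have dimension at least $12$, so regular points are dense. For $c'=4,5,6,7$ the numbers \eqref{stratum} are $10,9,11,11$. By \cite{MS1} and Proposition \ref{specialize}, $M(1,8)$ is nonempty and irreducible.

\subsection{The range $c\geq10$}

By Lemma \ref{extensions} we have $\dim V(c)\leq3c-11$. Proposition \ref{obstruction} then shows that $M(1,c)$ is generically unobstructed, of pure dimension $d=4c-20$. With the dimensions found above, all the numbers \eqref{stratum} with $c'<c$ are at most $d-2$. For $c\geq11$ we also have $\dim V(c)\leq d-2$. So $M(1,c)$ is nonempty and irreducible by \cite{MS3} and Proposition \ref{specialize}.

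For $c=10$ the set $V(10)$ is irreducible by Lemma \ref{sigma}. Proposition \ref{specialize}(a) applies to any component not containing it. It suffices to show that at most one component contains it.

Let $\partial\subset\Mb(1,10)$ consist of the sheaves with double dual in $M(1,9)$. It is irreducible of dimension $19$. Its general point is smooth on $\Mb(1,10)$, by \eqref{nine} and Lemma \ref{addpoint}. Take a general $(P,[\xi])\in\Sigma_9$, add a point to $P$, and extend $\xi$ by zero. This point of $\Sigma_{10}$ defines a sheaf $E_0\in\partial$, which lies in the closure of $V(10)$.

Near $E_0$, all the sheaves which are not locally free belong to $\partial$. By (F4), the closure of any component containing $V(10)$ therefore contains $\partial$. Only one component can do so. Hence $M(1,10)$ is irreducible.

By \eqref{nine}, a general sheaf $E\in\partial$ has $H^0(E)=H^1(E(1))=0$. The same holds for a general bundle in $M(1,10)$. By duality and $\chi(E)=0$, such a bundle has no cohomology. It is also $2$-regular, so it is seminatural. Lemma \ref{addpoint} now gives seminatural bundles for all $c\geq10$. This completes the proof of Theorem \ref{odd}.

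\section{Even degree with $c_2=6$}
\label{six}

\begin{proposition}
\label{csix}
The space $M(0,6)$ is irreducible of dimension $9$, and its general point is unobstructed.
\end{proposition}
\begin{proof}
Lemma \ref{addpoint}, applied to $N_\omega$, gives an unobstructed point. Let $E$ be general in any component. That component has dimension at least $9$, so $E$ is not special by Proposition \ref{special}.

{\em Two independent sections of $E(1)$ are generically independent.} If not, Lemma \ref{linebundles} shows that $E$ is an extension of $J_P(\ell)$ by $\Oo_X(-\ell)$, with $\ell$ a line and $P$ of length three. We have $|H+2\ell|=|H|+2\ell$. The extension class has $j+2$ parameters, where $j=h^0(J_P(H+2\ell))$.

If $P\subset2\ell$, then $j=4$ and $h^0(E(\ell))=2$, so $E$ has at most $3+6-1$ parameters. Otherwise the residual of $P$ with respect to $2\ell$ is nonempty and satisfies $CB(1)$. Then $P$ is collinear and disjoint from $\ell$, so $j=2$ and there are at most $4+4$ parameters. Both counts are less than $9$.

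{\em A pencil of linear relations.} By Lemma \ref{abt}, either $a=4$ and $t=0$, or $a=5$ and $t\leq2$. As $h^0(E(2))=14+t$, the kernel of
$$
H^0(E(1))\otimes S_1\to H^0(E(2))
$$
has dimension at least $2$ in the first case and at least $4$ in the second. In the second case, contracting four relations with a functional on $H^0(E(1))$ gives a $4\times4$ matrix of linear forms on $\pp^4$. Such a matrix has corank at least two somewhere.

So in both cases there are a four dimensional space $W\subset H^0(E(1))$ and a two dimensional space of relations $\Lambda\subset W\otimes S_1$. By the first step, every nonzero member of $\Lambda$ has rank at least three. The relations give a matrix
$$
\beta:W^*\otimes\Oo_{\pp^3}\to\Lambda^*\otimes\Oo_{\pp^3}(1)
$$
and an inclusion $E(-1)\subset K:=\ker(\beta|_X)$.

{\em The case where all members have rank three.} By Kronecker's classification of pencils, $\beta$ either has a zero column in some basis, or is equivalent to one of
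$$
\begin{pmatrix}y_0&y_1&y_2&0\\0&y_0&y_1&y_2\end{pmatrix},\quad
\begin{pmatrix}x_0&y_0&y_1&0\\x_1&0&y_0&y_1\end{pmatrix},\quad
\begin{pmatrix}x_0&x_1&y_0&0\\x_1&x_2&0&y_0\end{pmatrix},
$$
where the letters are independent linear forms. A zero column would give three sections spanning a sheaf of rank one, which has been excluded.

The three matrices drop rank along a point, a line and a smooth conic $C$ respectively. Up to row and column operations, each depends on eight parameters: $3$, $4$ or $8$ for $C$, and $5$, $4$ or $0$ more. Unless $C$ is a curve contained in $X$, comparing determinants gives $E(-1)=K$, so there are too few parameters.

If $C$ is a curve in $X$, the cokernel of $\beta|_X$ is a line bundle on $C$, of degree $2$ for the line and $3$ for the conic. This gives $\Delta(K)=19$ and $8$ respectively. The quotient $K/E(-1)$ is a line bundle on $C$, and \eqref{elementary} gives $\delta=1$ and $6$. So $E$ has at most $4+2$ or $0+7$ parameters, again too few.

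{\em The case where the general member has rank four.} On the line $\pp^1$ parametrizing the pencil, the cokernel of $W^*\otimes\Oo(-1)\to S_1\otimes\Oo$ is an invertible sheaf on a divisor $D$ of degree four. Its space of sections is $S_1$, so $D$ embeds in $\pp^3$ and spans it. The two embeddings of $D$ determine $\beta$, because $W^*$ is the kernel of the restriction of $\Lambda^*\otimes S_1$ to $D$.

The cokernel of $\beta$ has the same projectivization in $\pp^1\times\pp^3$, so it is also invertible on $D$. Hence $E(-1)=K$ and
$$
11=c_2(K)=15-{\rm length}(D\cap X).
$$
Thus $D\subset X$. Curvilinear subschemes of $X$ of length four, with an embedding in $\pp^1$ taken up to $PGL_2$, form an irreducible family of dimension $8+1$. This family dominates every component.
\end{proof}

\section{Even degree on a very general quintic}
\label{general}

In this section $X$ is very general, so $\Pic(X)=\zz H$. All plane sections are integral, and a bundle with $e=0$ is stable exactly when it has no sections.

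\begin{theorem}
\label{generaleven}
On a very general quintic, $M(0,c)$ is irreducible for all $c\geq5$.
\end{theorem}

We know this for $c=5,6$, and we argue by induction. By Proposition \ref{obstruction}, all components are generically unobstructed of dimension $4c-15$. If $M(0,c-1)$ is irreducible, so is the set $\partial_c\subset\Mb(0,c)$ of sheaves with double dual in $M(0,c-1)$. By Lemma \ref{addpoint}, exactly one component of $M(0,c)$ contains $\partial_c$ in its closure. We call it the {\em distinguished component}.

\subsection{Cohomology of a general bundle}

\begin{lemma}
\label{ab}
For $7\leq c\leq13$, a general bundle in any component of $M(0,c)$ has $ab=0$.
\end{lemma}
\begin{proof}
Suppose $a,b\geq1$. A general section $s$ of $E(1)$ has a finite zero scheme $P$ of length $n=c+5$. The pairs $(E,[s])$ have $4c-16+a=3c-6+b$ parameters. For given $P$, the extension has $t\leq b+1$ parameters. So
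\begin{equation}
\label{many}
\dim\{P\}\geq3c-7.
\end{equation}

{\em Suppose $a\leq2$.} Then $c\geq9$. As $E$ is a general smooth point, $s$ extends to every first order deformation of $E$. So the map $H^1(\ad E)\to H^1(E(1))$ induced by $s$ is zero. Its transpose is the map $H^1(E)\to H^1(\ad E(1))$ from \eqref{square}. Since $b>0$, there is a nonzero $g\in H^0(J_P^2(3))$.

The scheme $P$ imposes $11-a\geq9$ conditions on quadrics, hence at least $10$ on cubics. If $g$ defines a reduced curve and $P$ has $k$ points of support, then (F2) and Lemma \ref{singularcurve} give
$$
\dim\{P\}\leq\min(n+k,\,n-k+9)\leq n+4.
$$
Otherwise the divisor of $g$ is $2Y+Y'$ for plane sections $Y$ and $Y'$. Either $P$ is supported on $Y$, giving at most $3+n$ parameters, or it also has a point at a singularity of $Y'$, giving at most $5+(n-1)$. In all cases $\dim\{P\}\leq c+9$, contradicting \eqref{many}.

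{\em Suppose $a\geq3$.} Choose a general three dimensional space $W\subset H^0(E(1))$. By stability, $\bigwedge^2W$ embeds in $S_2$ as a net of quadrics.

Assume first that this net has a finite base scheme $D$ on $X$. The exact sequence
$$
0\to E(-1)\to\Oo_X^3\to J_D(2)\to0
$$
shows that the net determines $(E,W)$, and that $D$ has length $15-c$. Nets with $D\neq\emptyset$ have at most $20$ parameters, so $c\leq8$. Then $D$ has length at least seven, and $(E,W)$ has $4c-15+3(a-3)\geq c+9\geq16$ parameters.

However, such nets have at most $15$ parameters. If the base scheme in $\pp^3$ is finite, the net is determined by any subscheme of length seven of $D$, giving at most $14$. Otherwise it contains a twisted cubic, a conic or a line. Those nets form irreducible families of dimensions $12$, $14$ and $16$, and in the last family the general $D$ has length five.

So the net consists of a fixed plane, cutting out $Y$, times the planes through a point $x$. Then $W$ generates a subsheaf with reflexive hull $F_x\subset E(1)$, and the quotient is supported on $Y$. Where $E(1)$ is globally generated, a general $W$ generates it outside a finite set. Hence the global sections do not generate $E(1)$ along $Y$, and they all lie in $F_x$. Thus $a=3$ and $c\geq8$.

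As a section of $F_x$, the general $s$ vanishes at four or five points off $Y$, lying on a line through $x$. The rest of $P$ is supported on $Y$. So $\dim\{P\}\leq4+3+(n-4)=c+8$, again contradicting \eqref{many}.
\end{proof}

\begin{lemma}
\label{tzero}
For $7\leq c\leq13$, a general bundle in any component of $M(0,c)$ has $t=0$.
\end{lemma}
\begin{proof}
For $c\leq10$ we have $b=0$, so this follows from Lemma \ref{abt} and Proposition \ref{special}. Let $11\leq c\leq13$, so that $b\leq3$. A nonzero class in $H^1(E(-1))$ is then killed by some linear form. It thus gives a nonzero map $E\to\Oo_Y$, for some plane section $Y$. We show that bundles with such a map have at most $4c-16$ parameters.

The image is the ideal $I_D\subset\Oo_Y$ of a subscheme of some length $k$. The kernel is $F(-1)$, with $F\in M(1,c')$ and $c'=c-k$. We recover $E\subset F$ from the subsheaf $I_D\subset F_Y$, whose quotient is $\mathcal Hom(I_D,\Oo_Y(1))$. By duality on $Y$, that quotient has $k+h^0(I_D(1))$ sections. So $f=h^0(F_Y)$ is at most $4$ if $k=0$, at most $3$ if $k=1$, and at most $k+1$ if $k\geq2$.

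The scheme $D$ has at most $k$ parameters, and $\dim\Hom(I_D,F_Y)\leq f+2k$. The total number of parameters is therefore at most
$$
\dim\{(F,Y)\}+3k+f-1.
$$

If $k=1$, then $\dim M(1,c')=4c'-20$. If $k\geq2$ and $c'\geq7$, then $\dim M(1,c')\leq4c'-19$. In both cases the total is at most $4c-16$.

If $c'\leq6$, then \eqref{serre} gives $h^1(F(-1))=h^1(F(1))\leq c'-4$. So $f\leq3,4,4$ for $c'=4,5,6$ respectively, and the total is at most $3c-5\leq4c-16$.

Finally let $k=0$. A seminatural $F$ would have $H^0(F)=H^1(F(-1))=0$, hence $f=0$. By Theorem \ref{odd}, $F$ thus has at most $4c-21$ parameters. This suffices if $f\leq3$. If $f=4$ and $Y$ is smooth, two sections of $F_Y$ have zero wedge, so they lie in a line subbundle of degree at least $4$. By Lemma \ref{GM}, for given $F$ the plane has at most two parameters when $f=4$, which again suffices.
\end{proof}

\subsection{The range $7\leq c\leq13$}

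Let $E$ satisfy $ab=t=0$, so that $a$ and $b$ are determined by $c$. On $\pp^3$ put
$$
\Vv=\Oo^{20-c}\oplus\Omega^1(1)^b\oplus\Omega^2(2)^a.
$$
Beilinson's theorem \cite[Theorem 6.1]{EFS} represents a sheaf $\mathcal F$ by a complex whose term of degree $i$ is $\bigoplus_jH^{i+j}(\mathcal F(-j))\otimes\Omega^j(j)$. For $\mathcal F=E(2)$ it gives a resolution
$$
0\to\Vv^*(-1)\xrightarrow{\ \gamma\ }\Vv\to E(2)\to0.
$$

We may take $\gamma$ skew-symmetric, by the argument of \cite[Theorem B]{Beauville}. Namely, the alternating form on $E$ gives an isomorphism $E(2)\to\mathcal Ext^1(E(2),\Oo(-1))$. It lifts to a map from the resolution to its dual, since $\Ext^1(\Vv,\Vv^*(-1))=0$. Averaging the lift with minus its transpose gives an endomorphism $\alpha$ of $\Vv$ with $\alpha\gamma$ skew-symmetric. The composite of $\alpha$ with a lift of the inverse isomorphism differs from the identity by a map factoring through $\Vv^*(-1)$. As $\Vv$ and $\Vv^*(-1)$ have no common indecomposable summand, $\alpha$ is invertible.

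It follows that the pairs $(X,E)$ with $ab=t=0$ are the image of an open subset of the vector space $H^0((\bigwedge^2\Vv)(1))$. They form an irreducible family. By Lemmas \ref{ab} and \ref{tzero}, the Galois group of $\cc(U)$ therefore acts transitively on the components of $M(0,c)$ for the geometric generic quintic. It fixes the distinguished component, so that is the only one.

\subsection{The range $c\geq14$}

By (F1) and Proposition \ref{obstruction}, $M(0,c)$ is normal, so its components are disjoint. Let $Z$ be one of them.

\begin{lemma}
The variety $Z$ is not projective.
\end{lemma}
\begin{proof}
We follow O'Grady. Suppose $Z$ is projective, and fix a smooth plane section $Y$. If all $E_Y$ were semistable, restriction would map $Z$ to a moduli space of dimension $15$. A power of $\lambda|_Z$ would be a pullback under this map \cite[\S8.2]{HL}. This is impossible, as $\lambda|_Z$ is ample and $\dim Z>15$.

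So some $E\in Z$ has a quotient line bundle $Q$ on $Y$ of negative degree. Write the kernel as $F(-1)$. Then $Q\subset F_Y$, and the Quot scheme of $F_Y$ has a component $R$ through this point with
$$
\dim R\geq\chi\bigl(Q^{-1}\otimes(F_Y/Q)\bigr)=-2\deg Q\geq2.
$$
Each subsheaf $Q'$ in $R$ has an inverse image $E'\subset F$, which is an extension of $Q'$ by $F(-1)$. These form a flat family with $H^0(E')=0$. They are slope semistable, because $H^0(F(-1))=0$. The sheaf $E'$ is locally free exactly when $Q'$ is a subbundle, and then it belongs to $Z$.

Not all $Q'$ are subbundles. Otherwise we would get a morphism $R\times Y\to\pp(F_Y)$ over $Y$. It would contract a curve in $R\times\{y\}$, so by the rigidity lemma $Q'$ would be constant along that curve.

Hence some $E'$ which is not locally free is the limit of a one-parameter family in $Z$. That family also has a limit $E''\in Z$. Semicontinuity gives a nonzero map $E''\to E'$. By stability it is an isomorphism in codimension one. As $E''$ is locally free, it is an isomorphism, a contradiction.
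\end{proof}

A bundle with $c_1=0$, $c_2>0$ and a nonzero section is not Gieseker semistable. So $\overline Z$ contains sheaves which are not locally free. Apply (F4) on the Quot scheme of which $\Mb(0,c)$ is the quotient: these sheaves depend on at least $4c-16$ parameters.

We count them by their double duals, using (F3). A stable double dual with $c'\leq c-2$ gives at most $4c'-15+3(c-c')\leq4c-17$ parameters. A trivial double dual gives at most $3c-3$. Any other double dual is an extension of $J_P$ by $\Oo_X$, with $P$ of length $c'\geq3$. It has at most $2c'+(c'-3)$ parameters, so the total is again at most $3c-3\leq4c-17$.

Thus $\overline Z$ contains $\partial_c$, and $Z$ is the distinguished component. This proves Theorem \ref{generaleven}.

\section{Even degree on an arbitrary quintic}
\label{arbitrary}

We return to an arbitrary smooth $X$. Let $c\geq7$ and $d=4c-15$. The obstructed locus of $M(0,c)$ has dimension at most $d-2$. The same holds for the strata \eqref{stratum} with $c'<c$, by Propositions \ref{special}, \ref{obstruction} and \ref{csix}. It also holds for the strata of the bundles $L\oplus L^{-1}$ with $L\neq\Oo_X$, since these have $c_2\geq2$.

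There remains the stratum of the trivial bundle, which consists of cycles in ${\rm Sym}^cX$. Its dimension is at most $2c<d$, so $M(0,c)$ is nonempty. For $c\geq9$ we have $2c\leq d-2$, and irreducibility follows from Theorem \ref{generaleven} and Proposition \ref{specialize}.

From now on $c=7$ or $8$. We have to identify the divisor lying over the trivial stratum.

\subsection{Sheaves attached to rational curves}

Take distinct points $x_i=[v_i]\in X$ and points $s_i\in\pp^1$, for $1\leq i\leq c$. Regard each $s_i$ as a quotient of $\cc^2$, and put
$$
E(x,s)=\ker\Bigl(\Oo_X^2\to\bigoplus\cc_{x_i}\Bigr).
$$
A trace-free map $E(x,s)\to E(x,s)(1)$ is a trace-free matrix of linear forms which preserves $\ker s_i$ at each $x_i$. So the obstruction space is the cokernel of
$$
\mu:\cc^c\to\cc^4\otimes{\rm Sym}^2\cc^2,\qquad\mu(w)=\sum w_i\,v_i\otimes s_i^2.
$$
This description also holds in families. When the $s_i$ are distinct, Lagrange interpolation in an affine coordinate shows that $\mu(w)=0$ if and only if
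\begin{equation}
\label{lagrange}
w_iv_i=\nu(s_i)\prod_{j\neq i}(s_i-s_j)^{-1}\qquad(1\leq i\leq c)
\end{equation}
for a vector $\nu$ of four polynomials of degree at most $c-4$.

Let $\Gamma\subset\Mb(0,c)$ be the set of sheaves $E(x,s)$ obtained as follows. Take an embedding $\nu:\pp^1\to\pp^3$ of degree $c-4$ transverse to $X$, choose distinct points $s_i\in\nu^{-1}(X)$, and put $x_i=\nu(s_i)$. These sheaves are Gieseker stable. Up to $PGL_2$, the map $\nu$ has $4c-16=d-1$ parameters.

The monodromy on $\nu^{-1}(X)$ is doubly transitive, because two values of $\nu$ can be prescribed by independent linear conditions. It contains a transposition, coming from a simply tangent curve. So it is the full symmetric group, and $\Gamma$ is irreducible of dimension at most $d-1$.

\begin{lemma}
\label{boundary}
Let $Z$ be a component of $M(0,c)$ such that $\pi(\overline Z)$ meets the trivial stratum in dimension at least $d-1$. Then $\dim\Gamma=d-1$ and $\Gamma\subset\overline Z$.
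\end{lemma}
\begin{proof}
Take a general cycle in a family of dimension at least $d-1$ in this intersection. Let $E_0$ be a semistable limit of bundles of $Z$ lying over it. It suffices to show that $E_0\in\Gamma$. There is an exact sequence
$$
0\to J_{P_1}\to E_0\to J_{P_2}\to0,
$$
and the cycle is $[P_1]+[P_2]$. By semistability, any ideal sheaf contained in $E_0$ has colength at least four. If $H^1(J_{P_2}(1))=0$, then $\Ext^1(J_{P_2},\Oo_X)=0$, so $E_0^{**}=\Oo_X^2$.

{\em Let $c=7$.} The cycle has at least $12$ parameters, and $h^0(E_0(1))\geq3$ by semicontinuity. If $H^1(J_{P_2}(1))\neq0$, then $P_2$ is collinear of length three and $P_1$ is planar. This gives at most $4+7$ parameters. So $E_0\subset\Oo_X^2$.

Three sections of $E_0(1)$ form a $2\times3$ matrix of linear forms, whose minors vanish on the support of the cycle. If the minors are dependent, two sections are multiples of one constant vector. Then at least four points of the cycle are collinear, giving at most $10$ parameters. If the minors are independent with a common factor, the support lies in the union of a plane and a point, giving at most $11$.

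So the minors define a curve $C$ of degree three, belonging to the irreducible $12$-dimensional family of determinantal cubics. Suppose $C$ has components in $X$. These are rigid, and the other components have at most $8$ parameters. If $j$ points of the cycle lie off the rigid components, it has at most $7-j+\min(2j,8)\leq11$ parameters.

Hence $C\cap X$ is finite, and $C$ must be a general twisted cubic. The cokernel of the matrix is a line bundle on $C$, of which $\Oo_X^2/E_0$ is a quotient. So $E_0\in\Gamma$.

{\em Let $c=8$.} The cycle now consists of eight general points of $X$, so $E_0=E(x,s)$. Since $X$ has finite stabilizer in $PGL_4$, its translates pass through eight general points. So $(x_i)$ is also a general configuration of $\pp^3$, up to projectivities.

If $\mu$ were injective, the trace-free Ext groups of $E_0$ would satisfy
$$
\dim\Ext^1_0-\dim\Hom_0=d+(12-c)=3c-3.
$$
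This is the dimension of the stack of all the $E(x,s)$. They would then fill a neighborhood of $E_0$, which could not be a limit of bundles. So $\mu(w)=0$ for some $w\neq0$.

Let $k$ be the number of nonzero $w_i$. Suppose the corresponding $s_i$ take at most two values. Then the $v_i$ belonging to one value are dependent, so there are at least five of them. This contradicts semistability. So these $s_i$ take at least three values, and $\sum u_i\otimes s_i^2=0$ imposes $12$ independent conditions on the $k$ vectors $u_i=w_iv_i$.

Up to scalars and $PGL_2$, the solutions $(u_i,s_i)$ have $5k-16$ parameters. They must account for the $3k$ parameters of $k$ general points. Hence $k=8$ and the $s_i$ are distinct, so \eqref{lagrange} gives a map $\nu$. As the cycle has $16$ parameters, $\nu$ is general, and $E_0\in\Gamma$.
\end{proof}

\subsection{There is only one branch}

\begin{lemma}
\label{branch}
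If $\dim\Gamma=d-1$, at most one component of $M(0,c)$ contains $\Gamma$ in its closure.
\end{lemma}
\begin{proof}
We work with analytic germs at a general $E_0\in\Gamma$. The sheaves $E(x,s)$ form a smooth subgerm $\Qq\subset\Mb$ of dimension $3c-3$. By \eqref{lagrange}, the scheme of triples $(x,s,[w])$ with $\mu(w)=0$ is locally the scheme of pairs $(\nu,s)$ with $\nu(s_i)\in X$. By transversality it is smooth of dimension $d-1$.

Its map to $\Qq$ has linear fibers, and is generically finite by hypothesis. So $\ker\mu$ has dimension one at $E_0$. The scheme defined in $\Qq$ by the maximal minors of $\mu$ is therefore smooth of dimension $d-1$.

The tangent space of $\Mb$ at $E_0$ has dimension $3c-2$. So $\Mb$ embeds in $\Qq\times\cc$, with $\Qq$ given by the vanishing of the last coordinate $y$. Its ideal has the form $yI$, and
$$
\Omega^1_{\Mb}|_{\Qq}=\Omega^1_{\Qq}\oplus(\Oo_{\Qq}/I\Oo_{\Qq})\,dy.
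$$
The trace-free Ext groups along $\Qq$ are computed by a single matrix of functions, which we may take to vanish at $E_0$. Its cokernel is that of $\mu$. The cokernel of its transpose is $\Omega^1_{\Mb}|_{\Qq}$ \cite[\S10.2]{HL}. Comparing Fitting ideals, $I\Oo_{\Qq}$ is the ideal of maximal minors of $\mu$.

Thus the zero scheme of $I$ meets $\{y=0\}$ in a smooth scheme of dimension $d-1$, and so has embedding dimension at most $d$. Every component of $M(0,c)$ with $E_0$ in its closure gives a germ of dimension $d$ in this zero scheme. There is at most one such germ.
\end{proof}

If $M(0,c)$ were reducible, Proposition \ref{specialize}(a) would force every component to satisfy the hypothesis of Lemma \ref{boundary}. This contradicts Lemma \ref{branch}. Together with Propositions \ref{special} and \ref{csix}, this completes the proof of Theorem \ref{even}.

\section{Some further directions}

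On a quintic of higher Picard number one may also consider determinants which are not multiples of $H$. We have not treated these. The proof of Proposition \ref{specialize} works for any smooth family of polarized surfaces over which the determinant extends. Given bounds like those of Section \ref{obstructed}, it would reduce that problem to the general member of a Noether--Lefschetz locus. The space $M(0,5)$ shows that some such bounds are necessary.

\end{document}
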